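\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Conf}{\mathfrak{S}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Pm}{\mathsf{P}_{\mu}}
\newcommand{\Em}{\mathsf{E}_{\mu}}
\newcommand{\Lm}{L^2(\Conf,\mu)}

\begin{document}
\title{A short proof of the ergodicity of unlabeled dynamics\\
of Dyson's model in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The unlabeled dynamics of Dyson's model in infinite dimensions form a
diffusion on the configuration space that is reversible for the sine$_2$
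random point field. H.~Osada and S.~Osada proved that this diffusion is
ergodic. We give a short and elementary proof of their theorem.
Using a rank-one rotation of a Haar unitary matrix, we show that the
Dirichlet energy of a function controls its change under translation by one
mean spacing. A function of zero energy is therefore invariant under this
translation, and so it is constant. The proof does not use conditional
measures, number rigidity, tail triviality, or the uniqueness of Dirichlet
forms.
\end{abstract}

\section{Introduction}\label{s:1}

The infinite-dimensional stochastic differential equation (ISDE)
\begin{equation}\label{e:isde}
X_t^i-X_0^i=B_t^i+\int_0^t\lim_{R\to\infty}
\sum_{j\ne i,\ |X_u^i-X_u^j|<R}\frac{du}{X_u^i-X_u^j}
\qquad(i\in\Z)
\end{equation}
describes the bulk limit of Dyson's Brownian motion \cite{Dys} at inverse
temperature $\beta=2$. It is known as Dyson's model in infinite dimensions.
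Its equilibrium semi-group goes back to Spohn \cite{Spo}. Osada constructed
the unlabeled diffusion $\mathfrak X_t=\sum_i\delta_{X^i_t}$ from a Dirichlet
form \cite{O96,O13} and showed that its particles solve \eqref{e:isde}
\cite{O12}. Strong solutions and path-wise uniqueness are due to Tsai
\cite{Tsai} and Osada--Tanemura \cite{OT20}. This paper concerns the
ergodicity of $\mathfrak X$.

\medskip

Let $\Conf$ be the space of locally finite configurations
$\s=\sum_i\delta_{s^i}$ on $\R$, with the vague topology. The sine$_2$
random point field is the probability measure $\mu$ on $\Conf$ with
correlation functions
\[
\rho^m(x^1,\dots,x^m)=\det[K(x^i,x^j)]_{i,j=1}^m,\qquad
K(x,y)=\frac{\sin\{\rho(x-y)\}}{\pi(x-y)},
\]
where $\rho>0$ is a constant. It is invariant under translations.

Let $\dom_\circ$ be the set of local smooth functions on $\Conf$. Thus
$f\in\dom_\circ$ means that, for some $R$, the value $f(\s)$ depends only on
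the restriction of $\s$ to $[-R,R]$, and that
$\check f(x^1,\dots,x^m)=f(\sum_{i\le m}\delta_{x^i})$ is smooth on $\R^m$
for each $m$. For such $f$, put
\[
\DD[f](\s)=\frac12\sum_i\Big(\frac{\partial\check f}{\partial s^i}\Big)^2,
\qquad
\E(f,f)=\int_\Conf\DD[f]\,d\mu .
\]
Only the particles in $[-R,R]$ enter $\DD[f]$. Both $f$ and $\DD[f]$ are
continuous on $\Conf$, because vague convergence implies convergence of the
particles in any bounded interval whose endpoints are not particles of the
limit.

By \cite{O96,O13}, the form $\E$ is closable on
\[
\dom_\circ^\mu=\{f\in\dom_\circ\cap\Lm\,;\ \E(f,f)<\infty\},
\]
and its closure $(\E,\dom)$ is the Dirichlet form of a $\mu$-reversible
diffusion, namely $\mathfrak X$. These facts are needed to state the
theorems, and we use nothing else about the dynamics. We write $T(t)$ for the
semi-group on $\Lm$, $\Pm$ for the law of the stationary diffusion on
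$C(\R;\Conf)$, and $\theta_t\w=\w(\cdot+t)$ for the time shift.

Our purpose is to give a short proof of the following two results of
H.~Osada and S.~Osada \cite{OO}.

\begin{theorem}\label{t:1}
(1) Every $f\in\dom$ with $\E(f,f)=0$ is $\mu$-a.s.\ equal to a constant.\\
(2) The same is true of every $f\in\Lm$ that is fixed by all $T(t)$, $t\ge0$.
\end{theorem}

\begin{theorem}\label{t:2}
The time shift is ergodic for $\Pm$: a Borel subset of $C(\R;\Conf)$ that is
invariant under every $\theta_t$ has probability $0$ or $1$.
\end{theorem}

The dilation $x\mapsto\rho x/\pi$ preserves $\dom_\circ$, multiplies $\E$ by
a constant, and carries $\mu$ to the sine$_2$ field with $\rho=\pi$. Hence we
may and do assume that $\rho=\pi$, so that the mean spacing is one. Let
$\tau(\sum_i\delta_{s^i})=\sum_i\delta_{s^i+1}$ be the unit translation.
We deduce both theorems from one inequality, which to our knowledge is new.

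\begin{theorem}\label{t:3}
For every $f\in\dom$,
\begin{equation}\label{e:main}
\int_\Conf(f\circ\tau-f)^2\,d\mu\le2\,\E(f,f).
\end{equation}
\end{theorem}

The idea is as follows. We approximate $\mu$ by the spectrum of a Haar
unitary matrix $U$ of order $N$. Then $\tau$ becomes multiplication by the
scalar $e^{2\pi\ii/N}$. If we join $U$ to $e^{2\pi\ii/N}U$ in the obvious
way, all particles move with the same velocity, and the Cauchy--Schwarz
inequality loses a factor $N$. We use instead a random path that makes an
extra full turn in one complex direction. It has the same endpoints and also
preserves the Haar measure. Along this path the velocities of the particles
have mean zero and covariance at most the identity, so nothing is lost.

\medskip

The proof in \cite{OO} studies $\mu$ conditioned on the configuration outside
an interval. It combines bounds on the conditional densities \cite{O13}, the
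ergodicity of the resulting finite-particle diffusions, number rigidity
\cite{Gho}, tail triviality \cite{OO18,Lyo,BQS}, and the uniqueness of
Dirichlet forms \cite{KOT}. Suzuki \cite{Suz} proved a general criterion for
ergodicity, which also rests on conditional measures, number rigidity, and
tail triviality. Assiotis and Suzuki \cite{AS} recently proved that
sine$_\beta$ is tail trivial for all $\beta>0$, and obtained ergodicity for
all $\beta$ from this criterion. Another possible route for $\beta=2$ is
through the extended sine kernel, but it presupposes the identification of
$\mathfrak X$ with the corresponding determinantal process \cite{OT16}.
The present proof needs none of these results. On the other hand, we treat
only sine$_2$, whereas \cite{Suz,AS} cover other random point fields.

Some of our ingredients have been used before. Assiotis and Suzuki \cite{AS}
also first prove translation invariance and then apply spatial mixing. They
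do this for tail events, by means of the DLR equations and an entropy bound.
Multiplication of a unitary matrix by a complex reflection is a classical
device; see Najnudel--Vir\'ag \cite{NV}, where it leads to the bead process.
Bounding a displacement by the energy along a measure-preserving path is the
usual comparison argument for random walks on groups \cite{DSC}.

Section~\ref{s:2} recalls two standard properties of $\mu$.
Section~\ref{s:3} contains the main step, which is \eqref{e:main} in finite
volume. Theorems~\ref{t:3} and~\ref{t:1} are proved in Section~\ref{s:4},
and Theorem~\ref{t:2} in Section~\ref{s:5}.

\section{Unitary matrices and the sine$_2$ random point field}\label{s:2}

To a unitary matrix $U$ of order $N$ with eigenvalues
$e^{2\pi\ii x^j/N}$, $j=1,\dots,N$, we attach the periodic configuration
\[
\xi(U)=\sum_{j=1}^N\sum_{k\in\Z}\delta_{x^j+kN}.
\]
It does not depend on the choice of the real numbers $x^j$, and
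\begin{equation}\label{e:scalar}
\xi(e^{2\pi\ii/N}U)=\tau\,\xi(U).
\end{equation}
Let $\mu_N$ be the law of $\xi(U)$ when $U$ is Haar distributed. By Weyl's
integration formula, $U$ has a.s.\ simple spectrum, and on any interval of
length less than $N$ the field $\mu_N$ is determinantal with kernel
\[
K_N(x,y)=\frac{\sin\pi(x-y)}{N\sin(\pi(x-y)/N)}
\]
(see \cite{Meh}). The next lemma is well known \cite{Sos}. We include the
proof to show that it is elementary.

\begin{lemma}\label{l:sine}
(1) $\mu_N$ converges weakly to $\mu$ as $N\to\infty$.\\
(2) For $f,g\in\Lm$, we have
$\lim_{n\to\infty}\int f\cdot(g\circ\tau^n)\,d\mu=\int f\,d\mu\int g\,d\mu$.
\end{lemma}

\begin{proof}
For a continuous, compactly supported $h\colon\R\to[0,1)$, put
$G_h(\s)=\prod_i(1-h(s^i))$. Expanding the product gives
\begin{equation}\label{e:series}
\int G_h\,d\mu=\sum_{m\ge0}\frac{(-1)^m}{m!}
\int_{\R^m}h^{\otimes m}(\mathbf x)\,\rho^m(\mathbf x)\,d\mathbf x .
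\end{equation}
For large $N$, the same formula holds for $\mu_N$, with $K_N$ in place of
$K$. All the determinants lie in $[0,1]$ by Hadamard's inequality, since the
matrices are non-negative definite with unit diagonal. We may therefore take
limits under the sum and the integral.

Since $K_N\to K$ pointwise, $\int G_h\,d\mu_N\to\int G_h\,d\mu$. This is the
convergence of Laplace functionals, which is equivalent to (1)
\cite[Theorem~4.11]{Kal}.

Let $h,\tilde h$ be two such functions. For large $n$, the supports of $h$
and $\tilde h(\cdot+n)$ are disjoint, so \eqref{e:series} gives
\[
\int G_h\cdot(G_{\tilde h}\circ\tau^n)\,d\mu
=\sum_{l,m\ge0}\frac{(-1)^{l+m}}{l!\,m!}\int
h^{\otimes l}(\mathbf x)\,\tilde h^{\otimes m}(\mathbf y)\,
\rho^{l+m}(\mathbf x,\mathbf y-n)\,d\mathbf x\,d\mathbf y .
\]
The off-diagonal blocks of the determinant $\rho^{l+m}(\mathbf x,\mathbf y-n)$
tend to zero, so it converges to $\rho^l(\mathbf x)\rho^m(\mathbf y)$. This
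proves (2) for $f=G_h$ and $g=G_{\tilde h}$. The linear span of the $G_h$ is
an algebra that contains $1$ and generates the Borel $\sigma$-field, so it is
dense in $\Lm$. As $\tau$ preserves $\mu$, (2) follows.
\end{proof}

\section{The translation inequality in finite volume}\label{s:3}

\begin{lemma}\label{l:key}
Let $f\in\dom_\circ$ depend only on the particles in $[-R,R]$, and let
$N>2R$. Then
\[
\int(f\circ\tau-f)^2\,d\mu_N\le2\int\DD[f]\,d\mu_N .
\]
\end{lemma}

\begin{proof}
Let $U$ be Haar distributed, and let $v$ be independent of $U$ and uniform on
the unit sphere of $\C^N$. Define
\[
A=2\pi\ii\Big(\frac1N I-vv^*\Big),\qquad U_t=Ue^{tA}\quad(t\in\R).
\]
The matrix $A$ is skew-Hermitian. It acts as $2\pi\ii/N$ on $v^\perp$ and as
$2\pi\ii/N-2\pi\ii$ on $v$. Hence $e^A=e^{2\pi\ii/N}I$, and \eqref{e:scalar}
gives
\begin{equation}\label{e:end}
\xi(U_1)=\tau\,\xi(U).
\end{equation}
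By the invariance of the Haar measure, applied for fixed $v$, the pair
$(U_t,v)$ has the same law as $(U,v)$ for each $t$.

Almost surely, no eigenvector of $U$ is orthogonal to $v$. The same is then
true of every $U_t$, because $U_t=e^{2\pi\ii t/N}U$ on $v^\perp$. Since every
subspace of dimension two meets $v^\perp$ non-trivially, all the $U_t$ have
simple spectrum. Their eigenvalues, and hence $f(\xi(U_t))$, are therefore
smooth in $t$. Put
\[
Z(U,v)=\frac{d}{dt}\Big|_{t=0}f(\xi(Ue^{tA})).
\]
The derivative at time $t$ is $Z(U_t,v)$. By \eqref{e:end} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{e:path}
\int(f\circ\tau-f)^2\,d\mu_N
=E\Big[\Big(\int_0^1Z(U_t,v)\,dt\Big)^2\Big]\le E[Z(U,v)^2].
\end{equation}

It remains to compute $Z$. Let $u_1,\dots,u_N$ be orthonormal eigenvectors of
$U$ with eigenvalues $\lambda_j=e^{2\pi\ii x^j/N}$, and put $w_j=|u_j^*v|^2$.
First-order perturbation theory gives, at $t=0$,
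\[
\dot\lambda_j=u_j^*UAu_j=2\pi\ii\Big(\frac1N-w_j\Big)\lambda_j,
\qquad\text{that is,}\qquad \dot x^j=1-Nw_j .
\]
Let $a_j$ be the derivative of $f(\xi(U))$ with respect to $x^j$. Because
$N>2R$, at most one of the points $x^j+kN$, $k\in\Z$, lies in $[-R,R]$. Thus
\[
Z(U,v)=\sum_{j=1}^Na_j(1-Nw_j),\qquad
\sum_{j=1}^Na_j^2=2\,\DD[f](\xi(U)).
\]
Given $U$, the $a_j$ are fixed and $(u_j^*v)_j$ is uniform on the unit
sphere. So $(w_j)_j$ is uniform on the simplex $\{w_j\ge0,\ \sum_jw_j=1\}$,
and
\[
E[w_j\mid U]=\frac1N,\qquad E[w_jw_k\mid U]=\frac{1+\delta_{jk}}{N(N+1)} .
\]
Consequently,
\[
E[Z(U,v)^2\mid U]=\frac{N\sum_ja_j^2-(\sum_ja_j)^2}{N+1}
\le\sum_ja_j^2=2\,\DD[f](\xi(U)).
\]
Inserting this into \eqref{e:path} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:1}}\label{s:4}

\begin{proof}[Proof of Theorem \ref{t:3}]
Suppose first that $f\in\dom_\circ$ and that $f$ and $\DD[f]$ are bounded.
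Both integrands in Lemma~\ref{l:key} are then bounded and continuous, so
Lemma~\ref{l:sine}\,(1) gives \eqref{e:main}.

Next let $f\in\dom_\circ^\mu$ depend only on the particles in $[-R,R]$. We
reduce to the first case by a cut-off. Choose $\psi\in C_0^\infty(\R)$ with
$\psi=1$ on $[-R,R]$, and put $\ell(\s)=\sum_i\psi(s^i)^2$. Then
\[
\s([-R,R])\le\ell(\s),\qquad \DD[\ell]\le2\|\psi'\|_\infty^2\,\ell .
\]
Choose a smooth $\chi\colon\R\to[0,1]$ supported in $[-1,1]$ with
$\chi(0)=1$, and set
\[
f_k=k\sin(f/k)\,\chi(\ell/k^4)\in\dom_\circ\qquad(k=1,2,\dots).
\]
The chain rule gives, with $c=\sqrt2\,\|\psi'\|_\infty\|\chi'\|_\infty$,
\begin{equation}\label{e:cut}
\DD[f_k]^{1/2}\le1_{\{\ell\le k^4\}}\,\DD[f]^{1/2}+c/k .
\end{equation}
On $\{\ell\le k^4\}$ there are at most $k^4$ particles in $[-R,R]$, so
$\DD[f]$ is bounded there by compactness. Thus $f_k$ and $\DD[f_k]$ are
bounded. The first case and \eqref{e:cut} yield
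\[
\|f_k\circ\tau-f_k\|_{\Lm}\le\sqrt2\,\big(\E(f,f)^{1/2}+c/k\big).
\]
Since $|f_k|\le|f|$ and $f_k\to f$ pointwise, $f_k\to f$ in $\Lm$. As $\tau$
preserves $\mu$, letting $k\to\infty$ gives \eqref{e:main} for $f$.

Finally, both sides of \eqref{e:main} are continuous for the norm
$(\E(f,f)+\|f\|_{\Lm}^2)^{1/2}$, and $\dom_\circ^\mu$ is dense in $\dom$ for
this norm by definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
If $f\in\dom$ and $\E(f,f)=0$, then $f\circ\tau=f$ $\mu$-a.s.\ by
Theorem~\ref{t:3}. Hence, by Lemma~\ref{l:sine}\,(2),
\[
\int f^2\,d\mu=\lim_{n\to\infty}\int f\cdot(f\circ\tau^n)\,d\mu
=\Big(\int f\,d\mu\Big)^2 .
\]
So $f$ has variance zero, which proves (1).

If $T(t)f=f$ for all $t$, then $f$ belongs to the kernel of the generator.
In particular, $f\in\dom$ and $\E(f,f)=0$. Thus (2) follows from (1).
\end{proof}

\section{Proof of Theorem \ref{t:2}}\label{s:5}

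This step is standard, and it shows that $\Pm$ is even mixing. By the
spectral theorem, $T(t)$ converges strongly as $t\to\infty$ to the orthogonal
projection onto the kernel of the generator. This kernel is the space of
constants by Theorem~\ref{t:1}. Hence $T(t)g\to\int g\,d\mu$ in $\Lm$ for
every $g\in\Lm$.

Let $F$ and $G$ be bounded Borel functions of $(\w_u)_{|u|\le r}$. Define $f$
and $g$ by $f(\w_r)=\Em[F\mid\w_r]$ and $g(\w_{-r})=\Em[G\mid\w_{-r}]$, where
$\Em$ is the expectation under $\Pm$. For $t>2r$, stationarity and the Markov
property give
\[
\Em[F\cdot(G\circ\theta_t)]=\int f\cdot T(t-2r)g\,d\mu
\ \xrightarrow[t\to\infty]{}\ \Em[F]\,\Em[G].
\]
Such functions, with $r$ arbitrary, are dense in $L^2(\Pm)$, and $\theta_t$
preserves $\Pm$. The convergence therefore holds for all $F,G\in L^2(\Pm)$.
Taking $F=G=1_B$ for an invariant Borel set $B$, we obtain
$\Pm(B)=\Pm(B)^2$. \qed

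\end{document}
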